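\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\DeclarePairedDelimiter\ceil\lceil\rceil
\DeclarePairedDelimiter\floor\lfloor\rfloor
\DeclareMathOperator{\rank}{rank}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The Logarithmic Threshold for Partial Shattering]{The Logarithmic Threshold for\\ Partially Shattering Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of permutations \emph{$t$-shatters} a set if it induces at least $t$ different orders on that set. Let $f_k(n,t)$ be the least number of permutations of $\{1,\dots,n\}$ that $t$-shatter every $k$-element subset. We prove that $f_k(n,2^{k-1})=o(\log n)$ for every fixed $k$. This confirms a conjecture of Gir\~ao, Michel and Tamitegama, and the value $2^{k-1}$ is best possible. Earlier sublogarithmic bounds required $t\leq 2k$. The proof uses multiple colourings, as do Scott and Wood in poset dimension. We also prove that $f_k(n,2^{k-1})\geq(\log n)^{1-\varepsilon_k}$ for large $n$, where $\varepsilon_k\to0$ as $k\to\infty$. So the four known growth rates $1$, $\log\log n$, $\sqrt{\log n}$ and $\log n$ are not the only ones, which answers a question of Gir\~ao, Michel and Tamitegama.
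\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{Introduction}

\subsection{Shattering and the Logarithmic Regime}

A \emph{permutation} of a set is a linear order on it. A family of permutations of $[n]:=\{1,\dots,n\}$ \emph{$t$-shatters} a set $X\subseteq[n]$ if its members induce at least $t$ different orders on $X$. For $t\leq k!$, let $f_k(n,t)$ be the minimum size of a family that $t$-shatters every $k$-subset of $[n]$. We regard $k$ and $t$ as fixed, and let $n\to\infty$.

Spencer~\cite{Spencer71} proved that $f_k(n,k!)=\Theta(\log n)$, and a construction of Hajnal in the same paper gives $f_k(n,k)=O(\log\log n)$. It is natural to ask how many orders can be demanded before logarithmically many permutations become necessary. Johnson and Wickes~\cite{JW23} proved that $f_k(n,t)=\Theta(\log n)$ for $t>2(k-1)!$, and settled the case $k=3$. The best results to date are due to Gir\~ao, Michel and Tamitegama~\cite{GMT26}, who showed that for $k\geq4$,
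\begin{equation}
\label{Known}
f_k(n,t)=
\begin{cases}
t & \text{if } t\leq 2,\\
\Theta(\log\log n) & \text{if } 3\leq t\leq 2^{\ceil{\log_2k}},\\
\Theta(\sqrt{\log n}) & \text{if } 2^{\ceil{\log_2k}}<t\leq\min\{2k,2^{\ceil{\log_2k}}+4\},\\
\Theta(\log n) & \text{if } 2^{k-1}<t\leq k!.
\end{cases}
\end{equation}
For $2k<t\leq2^{k-1}$, the known bounds were $\Omega(\sqrt{\log n})$ and $O(\log n)$. Gir\~ao, Michel and Tamitegama conjectured that the last line of \eqref{Known} describes the whole of the logarithmic regime.

The main result of this paper confirms their conjecture (see Theorem~\ref{upper}):
\begin{equation}
\label{UpperEqn}
f_k(n,2^{k-1})=o(\log n)\qquad\text{for every }k\geq2.
\end{equation}
Hence $f_k(n,t)=\Theta(\log n)$ if and only if $t>2^{k-1}$.

\subsection{Shattering and Intermediate Regimes}

F\"uredi~\cite{Furedi96} asked, for a general class of problems that includes this one, whether the answer always has order $1$, $\log\log n$ or $\log n$. Johnson and Wickes~\cite{JW23} repeated the question for $f_k(n,t)$. The third line of \eqref{Known} gives a negative answer. Gir\~ao, Michel and Tamitegama~\cite{GMT26} then asked whether $f_k(n,t)$ always has one of the four orders of growth in \eqref{Known}.

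We show that it does not. For large $k$ we prove the lower bound
\begin{equation}
\label{LowerEqn}
f_k(n,2^{k-1})=\Omega\big((\log n)^{1-\varepsilon_k}\big),\qquad\text{where }\varepsilon_k=O(k^{-1/3}\log k).
\end{equation}
By \eqref{UpperEqn} and \eqref{LowerEqn}, the order of $f_k(n,2^{k-1})$ lies strictly between $\sqrt{\log n}$ and $\log n$. In fact this holds for every $t$ with $\exp(Ck^{2/3}\log k)\leq t\leq2^{k-1}$, where $C$ is an absolute constant (see Theorem~\ref{lower} and Corollary~\ref{fifth}). We do not determine the exact order of growth in this range.

\subsection{Shattering and Colourings}

The known upper bounds write the elements of $[n]$ as words, scramble the alphabet in each position, and order the words lexicographically. The weakness of this method is that two pairs $\{x,x'\}$ and $\{y,y'\}$ may first differ in the same position, with the same two letters. They are then always ordered alike. To make them independent, the letter in that position should also carry something that tells $x$ from $y$. But we do not know where $x$ and $y$ differ, and a letter can only have $o(\log n)$ bits.

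We get around this by a construction that shares its use of multiple colourings with the bound of Scott and Wood~\cite[Section~3]{SW20} on the dimension of posets of bounded degree. They take several colourings of the ground set, and ask only that each neighbourhood be served by one of them. Every colour class of every colouring then receives its own small batch of orders, which single out one member of the class from its competitors.

In our proof the objects being coloured are \emph{types}, which record where the relevant pairs of words first differ. Every colour class of every colouring receives a small batch of lists of linear maps, which single out the true type from the rest of its class. Again, each $k$-set needs just one good colouring. Unlike in~\cite{SW20}, the right number of colours depends on the $k$-set. We therefore use many palette sizes at once, at several scales, and select among them by a fixed-point argument (see Lemma~\ref{core}).

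\subsection{Related Work}

The function $f_k(n,t)$ descends from the suitable sets of permutations of Dushnik~\cite{Dushnik50}; see~\cite{Furedi96,Rad03} for bounds on the constant factor when $t=k!$. It is also connected to generalised Ramsey numbers. Given $m$ permutations of $[n]$, colour each pair $x<y$ by the set of permutations in which $x$ precedes $y$. This uses at most $2^m$ colours, and a set spanning $s$ colours receives at most $2^s$ orders. So \eqref{UpperEqn} gives an edge-colouring of the complete graph on $n$ vertices with $n^{o(1)}$ colours, in which any $k$ vertices span at least $k-1$ colours. The existence of such colourings was a problem of Erd\H{o}s and Gy\'arf\'as. It was solved, with much better explicit bounds, by Mubayi~\cite{Mubayi98} for $k=4$ and by Conlon, Fox, Lee and Sudakov~\cite{CFLS15} in general. Nested blocks of coordinates, which we use in Section~\ref{lists}, also play a central role in~\cite{CFLS15}.

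%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}
\label{tools}

From now on logarithms have base $2$, and vector spaces are finite-dimensional over $\FF_2$. We start with the upper bound for complete shattering.

\begin{lem}[\cite{Spencer71}]
\label{complete}
For all $s\geq1$ and $N\geq2$, every $N$-element set has a family of at most $\ceil{s\cdot s!\log N}$ permutations that induces every order on every subset of size at most $s$.
\end{lem}

\begin{proof}
We may assume that $s\leq N$. Take $m:=\ceil{s\cdot s!\log N}$ independent uniformly random permutations. There are at most $N^s$ ordered $s$-subsets, and each is missed with probability at most $e^{-m/s!}<N^{-s}$.
\end{proof}

Let $\chi_1,\dots,\chi_p$ be a sequence of colourings of a finite set $V$. A colouring \emph{distinguishes} two elements if it gives them different colours. The sequence \emph{resolves} a set $X\subseteq V$ if, for all distinct $x,y\in X$,
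\begin{itemize}
\item some $\chi_i$ distinguishes $x$ and $y$, and
\item the first such $\chi_i$ also distinguishes every pair in $X$ that is distinguished by one of $\chi_1,\dots,\chi_{i-1}$.
\end{itemize}
The next lemma uses the lexicographic orders of Hajnal and Spencer~\cite{Spencer71}, in the form given in~\cite{GMT26}.

\begin{lem}
\label{lex}
For each $k\geq2$ there is a constant $C_k$ with the following property. If $\chi_1,\dots,\chi_p$ are colourings of $V$, each with at most $M$ colours, then some family of at most $C_k\log(2pM)$ permutations of $V$ induces at least $2^{k-1}$ orders on every $k$-set resolved by $\chi_1,\dots,\chi_p$.
\end{lem}

\begin{proof}
Take the colours from $[M]$, and assign to each $x\in V$ the word
\[
(1,\chi_1(x)),\ (2,\chi_2(x)),\ \dots,\ (p,\chi_p(x))
\]
over the alphabet $[p]\times[M]$. Apply Lemma~\ref{complete} to this alphabet with $s=2k$. (If the alphabet has one letter then no $k$-set is resolved.) For each resulting order of the alphabet, order $V$ lexicographically, breaking ties arbitrarily.

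Let $X$ be a resolved $k$-set. The prefixes of the words of $X$ form a rooted tree with $k$ leaves, whose edges are labelled by letters. Call a node \emph{branching} if it has at least two children, and let $d_1,\dots,d_b$ be the numbers of children of the branching nodes. Then $\sum_i(d_i-1)=k-1$, and so $\sum_id_i\leq 2k$.

The edges from branching nodes to their children all carry different letters. This is clear for two edges leaving the same node, and for two edges at different depths. For edges leaving different nodes at the same depth, it is the second condition in the definition of resolving. Hence our family orders the children of the branching nodes in all $\prod_id_i!$ possible ways. These give distinct orders of $X$, and $\prod_id_i!\geq\prod_i2^{d_i-1}=2^{k-1}$.
\end{proof}

The following lemma replaces linear maps by maps of small rank, while creating few new zeros. Its proof is the usual union bound for random linear codes.

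\begin{lem}
\label{compress}
Let $\Lambda_1,\dots,\Lambda_N$ be linear maps defined on a vector space $E$, and let $h$ be a positive integer. For $Z\subseteq[N]$, let $\Lambda_Z$ be the map $v\mapsto(\Lambda_a(v):a\in Z)$. Then there are linear maps $H_1,\dots,H_N\colon E\to\FF_2^h$ such that whenever $v\in E$ satisfies $\Lambda_a(v)\neq0$ and $H_a(v)=0$ for all $a\in Z$, we have
\[
h|Z|\leq\rank(\Lambda_Z)+N.
\]
\end{lem}

\begin{proof}
Let $H_a:=\theta_a\Lambda_a$, where the $\theta_a$ are independent uniformly random linear maps into $\FF_2^h$. Fix $Z$ with $h|Z|>\rank(\Lambda_Z)+N$. There are $2^{\rank(\Lambda_Z)}$ possible values of $\Lambda_Z(v)$. For a value all of whose components are non-zero, the probability that each $\theta_a$ sends its component to zero is $2^{-h|Z|}$. So $Z$ violates the conclusion with probability less than $2^{-N}$. There are at most $2^N$ choices for $Z$.
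\end{proof}

Finally, we need a standard consequence of Brouwer's fixed-point theorem.

\begin{lem}
\label{fixedpoint}
Let $F_1,\dots,F_K$ be continuous real functions on the box $[0,J_1]\times\dots\times[0,J_K]$. Then the box contains a point $z$ such that $F_i(z)\leq0$ whenever $z_i>0$, and $F_i(z)\geq0$ whenever $z_i<J_i$.
\end{lem}

\begin{proof}
Take a fixed point of the map that replaces each coordinate $z_i$ by the point of $[0,J_i]$ nearest to $z_i-F_i(z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Colourings and Lists}
\label{lists}

Let $V:=\FF_2^L$. A \emph{list} is a finite sequence of \emph{entries} $(\lambda,\eta)$, where $\lambda$ and $\eta$ are linear maps defined on $V$. A vector $v$ \emph{stops} at the first entry with $\lambda(v)\neq0$, if there is one. We say that $v$ \emph{sees} a vector $w$ in the list if $v$ stops at an entry $(\lambda,\eta)$ with $\eta(w)\neq0$. In the language of Section~\ref{Introduction}, the map $\lambda$ gives the original letter in some position, and $\eta$ gives the extra information attached to it.

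A \emph{$K$-scheme} is a $K$-tuple of lists. Its \emph{width} is the maximum rank of a map that occurs in it. The following lemma is the heart of the proof.

\begin{lem}
\label{core}
For all $K\geq1$ and $\varepsilon>0$ there is an integer $N=N(K,\varepsilon)$ such that, for all sufficiently large $L$, there is a collection of $K$-schemes on $\FF_2^L$ with the following properties.
\begin{enumerate}
\item[(i)] There are at most $N$ schemes, and each list has at most $N$ entries.
\item[(ii)] The sum of the widths of the schemes is at most $\varepsilon L$.
\item[(iii)] For all non-zero vectors $v_1,\dots,v_K$, there is a scheme in the collection and a linear order $\preceq$ on $[K]$, such that $v_a$ sees $v_b$ in the $a$-th list whenever $b\preceq a$.
\end{enumerate}
\end{lem}

The idea is as follows. To see $v_b$, it helps to know which block of coordinates contains its first non-zero entry. Each colour class tests a small part of the information in such a block. If the test is usually non-zero on $v_b$, then $v_b$ can be seen. Otherwise $v_b$ has so many zeros that its own stopping position reveals the relevant blocks of all the vectors, and then $v_b$ is able to see others.

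\begin{proof}
Define integers depending only on $K$ by
\[
\alpha_1:=2K^2+K+3,\qquad J_i:=K\alpha_i+1,\qquad \alpha_{i+1}:=\alpha_i+J_i.
\]
Let $q$ be an integer that is large in terms of $K$ and $\varepsilon$, and let $L$ be large in terms of $q$. We may assume that $L$ is a multiple of any given number depending on $K$ and $q$. Indeed, for other $L$ we halve $\varepsilon$, use the next multiple, and restrict all maps to $\FF_2^L$. Thus all the dimensions below are integers.

\medskip\noindent\emph{Types and addresses.}
For $i\in[K]$, split the $L$ coordinates into $q^{\alpha_i}$ intervals of length $L_i:=L/q^{\alpha_i}$, called \emph{$i$-blocks}. Each $(i+1)$-block lies in an $i$-block. For an $i$-block $B$, let $v|B\in\FF_2^{L_i}$ be the restriction of $v$ to $B$.

An \emph{$i$-type} is a $K$-tuple $\tau=(\tau(1),\dots,\tau(K))$ of $i$-blocks. Let $T_i$ be the set of $i$-types, so that $|T_i|=q^{J_i-1}$, and let $T$ be the disjoint union of $T_1,\dots,T_K$. An \emph{address} is a set $c=\{c_1,\dots,c_K\}$ with $c_i\in T_i$, such that $c_{i+1}(a)\subseteq c_i(a)$ for all $i<K$ and $a\in[K]$. Note that $c_i$ determines $c_1,\dots,c_{i-1}$. In particular, there are fewer than $q^{J_K}$ addresses.

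\medskip\noindent\emph{Colourings.}
A \emph{level} is an element of $\mathcal{J}:=\prod_{i=1}^K\{0,1,\dots,J_i\}$. For a level $j$, let $|j|:=\sum_ij_i$, let $j^{[i]}$ be obtained from $j$ by setting the first $i-1$ coordinates to zero, and let $j+\one$ be obtained by adding $1$ to every coordinate.

Let $U$ be the set of all colourings $u\colon T\to\ZZ/q^{J_K+1}\ZZ$. Smaller palettes are obtained by reducing colours modulo powers of $q$. For $j\in\{0,\dots,J_K+1\}^K$, let $Y_j:=\prod_i\ZZ/q^{j_i}\ZZ$. For $u\in U$ and $y\in Y_j$, define the \emph{colour class}
\[
\omega(u,j,y):=\bigcup_{i=1}^K\{\tau\in T_i:u(\tau)\equiv y_i \pmod{q^{j_i}}\}.
\]
For an address $c$, there is exactly one $y\in Y_j$ with $c\subseteq\omega(u,j,y)$; denote it by $y_j(u,c)$. Let $R_j$ be the random subset of $T$ that contains each $\tau\in T_i$ independently with probability $q^{-j_i}$. If $u\in U$ is uniformly random, then $\omega(u,j,0)$ is distributed as $R_j$, and $\omega(u,j,y_j(u,c))$ is distributed as $c\cup R_j$.

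\medskip\noindent\emph{Encoding a block.}
For each $i\in[K]$, apply Lemma~\ref{compress} to $|U|$ copies of the identity map on $\FF_2^{L_i}$, with $h=qL_i/|U|$. We obtain maps $\psi^i_u$ for $u\in U$, each of rank at most $qL_i/|U|$. For every non-zero $v\in\FF_2^{L_i}$, the proportion of $u\in U$ with $\psi^i_u(v)=0$ is at most $(L_i+|U|)/(qL_i)\leq 2/q$. For a level $j$ and a set $S\subseteq T$, define a linear map on $\FF_2^{L_i}$ by
\[
\Psi^{i,j}_S(v):=\big(\psi^i_u(v):u\in U,\ S\subseteq\omega(u,j^{[i]},0)\big).
\]
These maps have the following properties.
\begin{enumerate}
\item[(P1)] If $S\subseteq S'$ then $\ker\Psi^{i,j}_S\subseteq\ker\Psi^{i,j}_{S'}$. If $j^{[i]}_s=0$ then $\Psi^{i,j}_S$ does not depend on $S\cap T_s$. If $j^{[i]}=0$ then $\Psi^{i,j}_S$ is injective.
\item[(P2)] For every address $c$, we have $\rank\Psi^{i,j}_c\leq q^{1-|j^{[i]}|}L_i$.
\item[(P3)] For every non-zero $v$, we have $\PP\big(\Psi^{i,j}_{R_j}(v)=0\big)\leq2/q$.
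\end{enumerate}
The first part of (P1) is immediate, and the rest holds because $T_s\subseteq\omega(u,j^{[i]},0)$ for all $u$ when $j^{[i]}_s=0$. For (P2), the proportion of $u$ with $c\subseteq\omega(u,j^{[i]},0)$ is $q^{-|j^{[i]}|}$. For (P3), realise $R_j$ as $\omega(u,j,0)$ for a random $u$. This set lies in $\omega(u,j^{[i]},0)$, so $\psi^i_u(v)$ is a component of $\Psi^{i,j}_{R_j}(v)$.

Next, for each $i\in[K]$ and each level $j$, apply Lemma~\ref{compress} to the maps $\Psi^{i,j}_{\omega(u,j+\one,y)}$, indexed by $(u,y)\in U\times Y_{j+\one}$, with
\[
h=h_{i,j}:=q^{2-|j^{[i]}|}L_i/|U|.
\]
Call the resulting maps $H^{i,j}_{u,y}$. They satisfy:
\begin{enumerate}
\item[(P4)] Let $c$ be an address and let $v\in\FF_2^{L_i}$. If $u$ is uniformly random and $y:=y_{j+\one}(u,c)$, then
\[
\PP\big(H^{i,j}_{u,y}(v)=0\big)\leq\PP\big(\Psi^{i,j}_{c\cup R_{j+\one}}(v)=0\big)+2/q.
\]
\end{enumerate}
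To see this, let $Z$ be the set of pairs $(u,y)$ with $y=y_{j+\one}(u,c)$ for which $\Psi^{i,j}_{\omega(u,j+\one,y)}(v)\neq0$ and $H^{i,j}_{u,y}(v)=0$. All these colour classes contain $c$. So by (P1) and (P2), the map $\Lambda_Z$ in Lemma~\ref{compress} has rank at most $q^{1-|j^{[i]}|}L_i=h_{i,j}|U|/q$. The number of maps does not depend on $L$, so $|Z|\leq2|U|/q$ for large $L$.

\medskip\noindent\emph{The schemes.}
Fix a colouring $u\in U$, a level $j$ and $y\in Y_j$, and let $\omega:=\omega(u,j,y)$. For each address $c'$, let $\eta_{c'}$ be the map that sends $v\in V$ to the tuple of all vectors
\[
H^{i,j'}_{u,y'}\big(v|c'_i(b)\big),
\]
where $i,b\in[K]$, where $j'$ is a level with $\|j'-j\|_\infty\leq K$, and where $y'\in Y_{j'+\one}$ satisfies $y'_s\equiv y_s$ modulo $q^{\min\{j_s,j'_s+1\}}$ for all $s$. An entry whose second map is $\eta_{c'}$ is given the \emph{label} $c'$. Define $K+1$ lists associated with $(u,j,y)$.
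\begin{itemize}
\item List $0$ has the single entry $(\mathrm{id},\eta_{c'})$. Here $c'$ is an address contained in $\omega$ if there is one, and is arbitrary otherwise.
\item For $i\in[K]$, list $i$ runs through the $i$-blocks $B$ from left to right. For each $B$ it runs through all addresses $c'$ in any order, with the entry
\[
\big(v\mapsto\Psi^{i,j}_{\omega\setminus c'}(v|B),\ \eta_{c'}\big).
\]
\end{itemize}
For each triple $(u,j,y)$, take all $(K+1)^K$ schemes formed from these lists. The number $N'$ of schemes and the lengths of the lists do not depend on $L$.

We now bound the ranks. In the definition of $\eta_{c'}$, for given $i,b,j'$ there are at most $q^{K(K+1)}$ choices of $y'$. Also $|j|-|j'^{[i]}|\leq J_1+\dots+J_{i-1}+K^2$. Since $|Y_j|=q^{|j|}$ and $\alpha_i=J_1+\dots+J_{i-1}+2K^2+K+3$,
\[
|U|\,|Y_j|\,q^{K(K+1)}\,h_{i,j'}=q^{|j|-|j'^{[i]}|+K^2+K+2-\alpha_i}L\leq L/q.
\]
Sum over $j$, $j'$, $i$ and $b$. It follows that the sum, over all schemes, of the largest rank of a second map is at most
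\[
(K+1)^KK^2|\mathcal{J}|^2L/q\leq\varepsilon L/2.
\]
The first maps can be split up. The kernel of any linear map $\lambda$ on $V$ is the intersection of the kernels of $p:=\ceil{4N'/\varepsilon}$ maps $\lambda_1,\dots,\lambda_p$, each of rank at most $\ceil{L/p}\leq\varepsilon L/(2N')$. Replacing each entry $(\lambda,\eta)$ by $(\lambda_1,\eta),\dots,(\lambda_p,\eta)$ gives (i) and (ii), and does not change which vectors see which. So it suffices to prove (iii) for the lists before splitting.

\medskip\noindent\emph{Hidden and exposed vectors.}
Fix non-zero $v_1,\dots,v_K\in V$. Let $c$ be the address in which $c_i(a)$ is the $i$-block containing the first non-zero coordinate of $v_a$. Let $v^i_a:=v_a|c_i(a)$, which is non-zero. For $a,i\in[K]$ and a level $j$, say that $a$ is \emph{hidden at $(i,j)$} if
\[
\PP\big(\Psi^{i,j}_{c\cup R_{j+\one}}(v^i_a)=0\big)\geq q^{-1/2},
\]
and \emph{exposed at $(i,j)$} otherwise. By (P1),
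\begin{equation}
\label{ZeroLevel}
\text{if $j^{[i]}=0$, then every $a$ is exposed at $(i,j)$.}
\end{equation}

In the next three claims, $j$ is a fixed level and $u\in U$ is uniformly random. We consider the lists associated with $(u,j,y_j(u,c))$, so $\omega$ is distributed as $c\cup R_j$. Say that $a$ \emph{finds $c_\ell$} if there is a number $e\in\{0,\dots,K\}$ such that, with probability at least $1-3/q$, the vector $v_a$ stops in list $e$ at an entry whose label $c'$ satisfies $c'_\ell=c_\ell$.

\begin{claim}
\label{seen}
Suppose that $b$ is exposed at $(i,j')$, where $\|j'-j\|_\infty\leq K$. Then with probability at least $1-q^{-1/2}-2/q$, we have $\eta_{c'}(v_b)\neq0$ for every address $c'$ with $c'_i=c_i$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $y':=y_{j'+\one}(u,c)$. For every such $c'$, the vector $H^{i,j'}_{u,y'}(v^i_b)$ is a component of $\eta_{c'}(v_b)$. Now apply (P4).
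\end{proof}

\begin{claim}
\label{sparse}
If $j_\ell=J_\ell$, then every $a$ finds $c_\ell$.
\end{claim}

\begin{proof}[Proof of Claim]
We always have $c\subseteq\omega$. With probability at least $1-|T_\ell|q^{-J_\ell}=1-1/q$, we have $\omega\cap T_\ell=\{c_\ell\}$. In this case the entry of list $0$ has a label of the required kind.
\end{proof}

\begin{claim}
\label{hidden}
Suppose that $a$ is hidden at $(i,j)$. Then there is an index $\ell\geq i$ with $j_\ell>0$, and $a$ finds $c_\ell$ for the least such $\ell$.
\end{claim}

\begin{proof}[Proof of Claim]
The index $\ell$ exists by \eqref{ZeroLevel}. Let $\mathcal{Z}$ be the family of sets $S\subseteq T$ with $\Psi^{i,j}_S(v^i_a)=0$. By (P1), it is closed under taking supersets. We amplify the probability in the definition of hidden, as in the threshold theorem of Bollob\'as and Thomason~\cite{BT87}. The union of $q$ independent copies of $R_{j+\one}$ contains each $\tau\in T_s$ independently with probability at most $q^{-j_s}$, so it can be coupled to lie inside $R_j$. Therefore
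\begin{equation}
\label{Amplified}
\PP(\omega\notin\mathcal{Z})\leq(1-q^{-1/2})^q\leq e^{-\sqrt q}.
\end{equation}

Let $c'$ be an address with $c'_\ell\neq c_\ell$. Then $c'_s\neq c_s$ for all $s\geq\ell$. So the set $c'':=\{c'_s:s\geq i,\ j_s>0\}$ is disjoint from $c$. By (P1), we have $\omega\setminus c'\in\mathcal{Z}$ if and only if $\omega\setminus c''\in\mathcal{Z}$. The set $\omega\setminus c''$ is distributed as $\omega$ conditioned on the event $\omega\cap c''=\emptyset$, and this event has probability at least $(1-1/q)^K\geq\frac12$. Thus \eqref{Amplified} gives
\[
\PP(\omega\setminus c'\notin\mathcal{Z})\leq2e^{-\sqrt q}.
\]
On the other hand, $(c\cup R_j)\setminus c\subseteq R_j$. So (P3) gives $\PP(\omega\setminus c\in\mathcal{Z})\leq2/q$.

Since $q$ is large, $2q^{J_K}e^{-\sqrt q}\leq1/q$. Hence, with probability at least $1-3/q$, we have $\omega\setminus c\notin\mathcal{Z}$, while $\omega\setminus c'\in\mathcal{Z}$ for every address $c'$ with $c'_\ell\neq c_\ell$. Suppose that this happens, and follow $v_a$ along list $i$. It passes every entry for a block before $c_i(a)$, since it vanishes on those blocks. Among the entries for the block $c_i(a)$, it cannot pass the one labelled $c$, and it cannot stop at one labelled $c'$ with $c'_\ell\neq c_\ell$.
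\end{proof}

\noindent\emph{Choosing the level.}
For $z\in\prod_i[0,J_i]$ and $a,i\in[K]$, let $d^i_a(z)$ be the $\ell_\infty$-distance from $z$ to the set
\[
\{j'\in\mathcal{J}:\text{$a$ is exposed at $(i',j')$ for some $i'\leq i$}\}.
\]
This set is non-empty by \eqref{ZeroLevel}. The function $d^i_a$ is continuous, and $d^{i+1}_a\leq d^i_a$. Let $F_i(z)$ be the $i$-th smallest of the numbers $d^i_1(z),\dots,d^i_K(z)$, minus $i$. Take $z$ from Lemma~\ref{fixedpoint}, and let $j$ be the level with $j_i:=\ceil{z_i}$. Then $\|j-z\|_\infty<1$, and:
\begin{enumerate}
\item[(a)] if $j_i>0$, then at least $i$ indices $a$ satisfy $d^i_a(z)\leq i$;
\item[(b)] if $j_i<J_i$, then at most $i-1$ indices $a$ satisfy $d^i_a(z)<i$.
\end{enumerate}
Let $I:=\{i\in[K]:j_i>0\}$ and $A_0:=\emptyset$. By (a) and the monotonicity of $d^i_a$ in $i$, we can choose nested sets $A_i\subseteq[K]$ for $i\in I$, such that $|A_i|=i$ and $d^i_a(z)\leq i$ for all $a\in A_i$.

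\begin{claim}
\label{next}
Let $i\in I\cup\{0\}$ with $i<K$. Then $I$ has an element greater than $i$. If $\ell$ is the least such element, then every $a\in[K]\setminus A_i$ finds $c_\ell$.
\end{claim}

\begin{proof}[Proof of Claim]
If $j_{i+1}=J_{i+1}$, then $\ell=i+1$ and Claim~\ref{sparse} applies. Otherwise, by (b), at most $i$ indices $a$ satisfy $d^{i+1}_a(z)<i+1$. All $i$ elements of $A_i$ do so. Hence each $a$ in the non-empty set $[K]\setminus A_i$ satisfies $d^{i+1}_a(z)\geq1>\|j-z\|_\infty$, and is therefore hidden at $(i+1,j)$. Now apply Claim~\ref{hidden}.
\end{proof}

By Claim~\ref{next}, we have $K\in I$, and so $A_K=[K]$. For $a\in[K]$, let $\ell(a)$ be the least $i\in I$ with $a\in A_i$. By Claim~\ref{next} again, $a$ finds $c_{\ell(a)}$, say in list $e_a$. Moreover, $a$ is exposed at some pair $(i(a),j')$ with $i(a)\leq\ell(a)$ and $\|j'-z\|_\infty\leq K$. Since $j$ and $j'$ are integer vectors, $\|j'-j\|_\infty\leq K$, and Claim~\ref{seen} applies. As $K(q^{-1/2}+5/q)<1$, there is a single colouring $u$ such that for every $a\in[K]$,
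\begin{itemize}
\item $v_a$ stops in list $e_a$ at an entry whose label $c'$ satisfies $c'_{\ell(a)}=c_{\ell(a)}$, and
\item $\eta_{c'}(v_a)\neq0$ for every address $c'$ with $c'_{i(a)}=c_{i(a)}$.
\end{itemize}
Take the scheme formed by lists $e_1,\dots,e_K$, and order $[K]$ so that $\ell(\cdot)$ is non-decreasing. Let $b\preceq a$, and let $c'$ be the label at which $v_a$ stops. Since $i(b)\leq\ell(b)\leq\ell(a)$ and $c'_{\ell(a)}=c_{\ell(a)}$, we have $c'_{i(b)}=c_{i(b)}$. Thus $\eta_{c'}(v_b)\neq0$, and $v_a$ sees $v_b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Upper Bound}
\label{upperbound}

It remains to turn the lists into sequences of colourings that resolve every $k$-set $X$. For this, the kernels of the maps in the lists should cut $X$ only in ways that are already available from a much smaller family of subspaces. We arrange this by applying Lemma~\ref{core} repeatedly and using the pigeonhole principle.

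\begin{thm}
\label{upper}
For every integer $k\geq2$, as $n\to\infty$,
\[
f_k(n,2^{k-1})=o(\log n).
\]
\end{thm}

\begin{proof}
Fix $\varepsilon>0$, and let $D:=2^{k^2}$ and $K:=2^kD$. Using the function $N$ from Lemma~\ref{core}, define constants by $M_0:=2$ and, for $0\leq\rho<D$,
\[
\varepsilon_\rho:=\varepsilon/M_\rho^{2k},\qquad N_\rho:=N(K,\varepsilon_\rho),\qquad M_{\rho+1}:=2^{M_\rho(1+2KN_\rho^2)}.
\]
Let $n$ be large, let $L:=\ceil{\log n}$, and regard $[n]$ as a subset of $V:=\FF_2^L$. Let $\mathcal{S}_\rho$ be the collection of $K$-schemes given by Lemma~\ref{core} for $\varepsilon_\rho$.

For each subspace $Q$ of $V$, fix a linear map $g_Q\colon V\to V$ with kernel $Q$. Let $\mathcal{Q}_0:=\{\{0\},V\}$. Let $\mathcal{Q}_{\rho+1}$ be the closure under intersection of
\[
\mathcal{Q}_\rho\cup\{\ker(\varphi g_Q):Q\in\mathcal{Q}_\rho,\ \varphi\text{ is a map occurring in }\mathcal{S}_\rho\}.
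\]
At most $2KN_\rho^2$ maps occur in $\mathcal{S}_\rho$, so $|\mathcal{Q}_\rho|\leq M_\rho$ by induction.

A \emph{plan} consists of an integer $\rho$ with $0\leq\rho<D$, a scheme $\Sigma\in\mathcal{S}_\rho$, and a non-empty sequence of at most $k$ triples $(a,Q,Q')\in[K]\times\mathcal{Q}_\rho\times\mathcal{Q}_\rho$. A plan defines a sequence of colourings of $V$ as follows. Take the triples in order. For the triple $(a,Q,Q')$, run through the entries $(\lambda,\eta)$ of the $a$-th list of $\Sigma$, and for each entry append the colouring
\begin{equation}
\label{Colouring}
x\mapsto\big(\lambda g_Q(x),\ \eta g_{Q'}(x)\big).
\end{equation}
If $\Sigma$ has width $h$, then this gives at most $kN_\rho$ colourings, each with at most $4^h$ colours. Apply Lemma~\ref{lex} to the sequence defined by each plan. By Lemma~\ref{core}(i) and (ii), the total number of permutations obtained is at most
\begin{equation}
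\label{Count}
\sum_{\rho=0}^{D-1}k(KM_\rho^2)^k\,C_k\big(2\varepsilon_\rho L+N_\rho\log(2kN_\rho)\big)
=2kDK^kC_k\,\varepsilon L+O_{k,\varepsilon}(1).
\end{equation}
The coefficient of $\varepsilon L$ in \eqref{Count} depends only on $k$, and $\varepsilon$ is arbitrary. So it suffices to show that every $k$-set $X\subseteq V$ is resolved by the sequence defined by some plan.

Let $W$ be the span of $\{x-y:x,y\in X\}$. Then $1\leq\dim W\leq k-1$, so $W$ has fewer than $D$ subspaces. The families $\{Q\cap W:Q\in\mathcal{Q}_\rho\}$ increase with $\rho$. Hence, for some $\rho<D$, the families for $\rho$ and $\rho+1$ are equal. Call this common family $\Pi$. It contains $\{0\}$ and $W$, and is closed under intersection. For each $P\in\Pi$, choose $\widehat P\in\mathcal{Q}_\rho$ with $\widehat P\cap W=P$, and let $\gamma_P:=g_{\widehat P}$. Then $W\cap\ker\gamma_P=P$. By the choice of $\rho$,
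\begin{equation}
\label{Stable}
W\cap\ker(\varphi\gamma_P)\in\Pi\quad\text{for all $P\in\Pi$ and all maps $\varphi$ occurring in $\mathcal{S}_\rho$.}
\end{equation}

There are at most $K$ pairs $(Q,w)$ with $Q\in\Pi$ and $w\in W\setminus Q$. Give these pairs distinct indices in $[K]$, and assign to the index of $(Q,w)$ the non-zero vector $\gamma_Q(w)$. Assign arbitrary non-zero vectors to the unused indices. Let $\Sigma\in\mathcal{S}_\rho$ and $\preceq$ be given by Lemma~\ref{core}(iii) for these vectors. We regard $\preceq$ as an order on the pairs.

We build a chain $\{0\}=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_s=W$ in $\Pi$. Suppose that $P_{r-1}\neq W$ has been defined. A \emph{cover} is a minimal member of $\Pi$ that properly contains $P_{r-1}$. Two distinct covers intersect in $P_{r-1}$. Call a pair $(Q,w)$ \emph{eligible} if $P_{r-1}\subseteq Q$ and $w$ lies in a cover. Eligible pairs exist, since we may take $Q=P_{r-1}$. Let $(Q_r,w_r)$ be the last eligible pair under $\preceq$, let $a_r$ be its index, and let $P_r$ be the cover containing $w_r$.

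The vector $\gamma_{Q_r}(w_r)$ sees itself in the $a_r$-th list of $\Sigma$, so it stops at some entry $(\lambda_r,\eta_r)$ of that list. We first show that
\begin{equation}
\label{Before}
P_r\subseteq\ker(\lambda\gamma_{Q_r})\quad\text{for every earlier entry $(\lambda,\eta)$ of this list.}
\end{equation}
Indeed, $P_r\cap\ker(\lambda\gamma_{Q_r})$ belongs to $\Pi$ by \eqref{Stable}. It contains both $P_{r-1}$ and $w_r$, so it equals the cover $P_r$. Next we show that
\begin{equation}
\label{At}
W\cap\ker(\lambda_r\gamma_{Q_r})\cap\ker(\eta_r\gamma_{P_r})=P_{r-1}.
\end{equation}
The left-hand side belongs to $\Pi$ by \eqref{Stable}. It contains $P_{r-1}$ but not $w_r$. If \eqref{At} fails, then the left-hand side contains a cover $P'\neq P_r$. Take $w'\in P'\setminus P_{r-1}$. Then $w'\notin P_r$, so $(P_r,w')$ is an eligible pair, and $(P_r,w')\preceq(Q_r,w_r)$. Hence $\gamma_{Q_r}(w_r)$ sees $\gamma_{P_r}(w')$. This says that $\eta_r\gamma_{P_r}(w')\neq0$, which contradicts $w'\in P'$.

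The chain reaches $W$ after $s\leq k-1$ steps. Consider the plan consisting of $\rho$, $\Sigma$, and the triples $(a_r,\widehat{Q_r},\widehat{P_r})$ for $r=s,s-1,\dots,1$, in this order. Let $\chi^{(r)}$ be the colouring \eqref{Colouring} that comes from the triple with index $r$ and the entry $(\lambda_r,\eta_r)$.

Let $x,y\in X$ be distinct, and let $r$ satisfy $x-y\in P_r\setminus P_{r-1}$. For $r'>r$, both $Q_{r'}$ and $P_{r'}$ contain $P_r$. So no colouring from the triple with index $r'$ distinguishes $x$ and $y$. By \eqref{Before} and since $\gamma_{P_r}(x-y)=0$, neither does any colouring from the triple with index $r$ that precedes $\chi^{(r)}$. By \eqref{At}, the colouring $\chi^{(r)}$ distinguishes exactly those pairs in $X$ whose difference lies outside $P_{r-1}$. Thus $\chi^{(r)}$ is the first colouring to distinguish $x$ and $y$. Any pair in $X$ that is distinguished earlier has its difference outside $P_r$, and so is distinguished by $\chi^{(r)}$ as well. Therefore $X$ is resolved.
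\end{proof}

Since $f_k(n,t)$ is non-decreasing in $t$, and $f_k(n,t)=\Theta(\log n)$ for $k\geq3$ and $t>2^{k-1}$ by~\cite{GMT26}, we obtain the exact extent of the logarithmic regime.

\begin{cor}
Let $k\geq3$ and $1\leq t\leq k!$. Then $f_k(n,t)=\Theta(\log n)$ if $t>2^{k-1}$, and $f_k(n,t)=o(\log n)$ otherwise.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bound}
\label{lowerbound}

In this section, $\pi_1,\dots,\pi_m$ are permutations of $[n]$, where $m\geq1$, and $r\geq2$ is an integer. Two sets are \emph{separated} in a permutation if every element of one precedes every element of the other. The case $r=2$ of the first lemma appears in~\cite{GMT26}.

\begin{lem}
\label{separated}
If $n\geq r^{m+1}$, then there are $r$ subsets of $[n]$, each of size $\floor{n/r^{m+1}}$, that are pairwise separated in every $\pi_i$.
\end{lem}

\begin{proof}
Start with $r$ disjoint sets of size $r^m\floor{n/r^{m+1}}$, and treat the permutations in turn. To treat $\pi_i$, cut each set into $r$ equal parts that are consecutive under $\pi_i$. For $p=1,\dots,r$, among the sets not yet selected, select the one whose $p$-th part ends first, and replace it by that part. The set selected at step $p+1$ was available at step $p$. So its $(p+1)$-th part begins after the end of the part kept at step $p$. Thus the new sets are pairwise separated in $\pi_i$, and each has shrunk by a factor of $r$.
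\end{proof}

An \emph{array} consists of $r$ disjoint $r$-subsets of $[n]$, called \emph{rows}, such that each $\pi_i$ orders all the rows in the same pattern. That is, the increasing bijection between any two rows preserves every $\pi_i$. A permutation $\pi_i$ is \emph{bad} for the array if some two rows are not separated in $\pi_i$. The permutations that are not bad induce at most $(r!)^2$ orders on the array, since only the common pattern and the order of the rows can vary.

The lower bound of order $\sqrt{\log n}$ in~\cite{GMT26} comes from finding synchronised configurations of this kind with no bad permutations. To go further, we allow bad permutations of small total weight.

\begin{lem}
\label{array}
Let $w_1,\dots,w_m\geq0$ be weights on $\pi_1,\dots,\pi_m$ with sum $1$, and let $B>r^4m$. Then every set $A\subseteq[n]$ with $|A|\geq r2^{B+2m}$ contains an array whose bad permutations have total weight at most $r^4m/B$.
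\end{lem}

\begin{proof}
Let $b_i:=\ceil{w_iB}+1$, so that $\sum_ib_i\leq B+2m$. By discarding elements, assume that $|A|=r2^{b_1+\dots+b_m}$. Begin with the single part $A$. At step $i=1,\dots,m$, cut every current part into $2^{b_i}$ equal parts that are consecutive under $\pi_i$. The final parts have size $r$; call them \emph{cells}.

Choose two cells independently and uniformly at random. Let $Z_i:=1$ if the parts containing them after step $i$ are not separated in $\pi_i$, and let $Z_i:=0$ otherwise. Let $Z:=\sum_iw_iZ_i$. The permutations in which the two cells are not separated have total weight at most $Z$.

Condition on the parts containing the two cells after step $i-1$; these determine $Z_1,\dots,Z_{i-1}$. At step $i$, each of these parts is cut into $2^{b_i}$ sets that span pairwise disjoint intervals of $\pi_i$. If two intervals meet, then one contains the left endpoint of the other. Each left endpoint lies in at most one interval of the other family. So at most $2^{b_i+1}$ of the $4^{b_i}$ pairs of intervals meet. Hence the conditional probability that $Z_i=1$ is at most $2^{1-b_i}\leq2^{-w_iB}$, and the conditional expectation of $2^{Bw_iZ_i}$ is at most $2$. It follows that
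\[
\EE\big(2^{BZ}\big)\leq2^m.
\]

Some set $\mathcal{C}$, consisting of at least a proportion $(r!)^{-m}$ of the cells, has the property that each $\pi_i$ orders all its cells in the same pattern. Given that both random cells lie in $\mathcal{C}$, the expectation of $2^{BZ}$ is at most $2^m(r!)^{2m}$. By Jensen's inequality, the corresponding expectation of $Z$ is at most
\[
\frac{m(1+2\log r!)}{B}\leq\frac{2r^2m}{B}.
\]
Now choose $r$ cells from $\mathcal{C}$ independently and uniformly at random. For some outcome, the sum of $Z$ over all $\binom r2$ pairs is at most $r^4m/B<1$. Two equal cells would have $Z=1$, so these cells are distinct. They are the rows of the required array.
\end{proof}

We apply Lemma~\ref{array} several times, increasing the weight of a permutation whenever it is bad. This is the method of iterative reweighting; see~\cite{Welzl88} for example.

\begin{thm}
\label{lower}
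Let $k,d\geq2$ be integers, and let $r:=\ceil{k^{1/3}}$. If $r^{2dr^2}\leq t\leq k!$, then as $n\to\infty$,
\[
f_k(n,t)=\Omega\big((\log n)^{1-1/d}\big).
\]
\end{thm}

\begin{proof}
Choose $\delta>0$ with $2^r(2r^4)^{d-1}\delta^d<1$. Let $n$ be large, and suppose that $m\leq\delta(\log n)^{1-1/d}$. We find a $k$-set on which $\pi_1,\dots,\pi_m$ induce fewer than $t$ orders. Let $B:=\frac12\log n$ and $\theta:=r^4m/B$. Then $\theta<1$ and
\begin{equation}
\label{Theta}
2^rm\,\theta^{d-1}\leq2^r(2r^4)^{d-1}\delta^d<1.
\end{equation}
Let $A_1,\dots,A_r$ be the sets given by Lemma~\ref{separated}. Since $m=o(\log n)$, each has at least $r2^{B+2m}$ elements.

Choose arrays $G_1,\dots,G_r$ in $A_1,\dots,A_r$ in turn. At each stage, give $\pi_i$ the weight $\theta^{-e_i}$, where $e_i$ is the number of arrays chosen so far for which $\pi_i$ is bad. By Lemma~\ref{array}, we can choose the next array so that its bad permutations carry at most a proportion $\theta$ of the total weight. Their weights are then multiplied by $1/\theta$, so the total weight at most doubles. The total weight is initially $m$. So at the end $\theta^{-e_i}\leq2^rm$ for each $i$, and \eqref{Theta} gives $e_i\leq d-2$.

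The arrays are pairwise separated in every $\pi_i$. So the order that $\pi_i$ induces on their union is determined by the order of the arrays and the order inside each array. There are at most $2^r$ possibilities for the set of arrays for which $\pi_i$ is bad. Hence the number of orders induced on the union is at most
\[
r!\,2^r\,(r!)^{2r}\big((r^2)!\big)^{d-2}\leq r^{2r}\,r^{2r^2}\,r^{2(d-2)r^2}<r^{2dr^2}\leq t.
\]
The union has $r^3\geq k$ elements, and none of its $k$-subsets is $t$-shattered.
\end{proof}

Taking $t=2^{k-1}$ and $d=\floor{(k-1)/(2r^2\log r)}$ in Theorem~\ref{lower} gives \eqref{LowerEqn}. Taking $d=3$ and using Theorem~\ref{upper} gives the following answer to the question of Gir\~ao, Michel and Tamitegama.

\begin{cor}
\label{fifth}
Let $k\geq2$ and $r:=\ceil{k^{1/3}}$. If $r^{6r^2}\leq t\leq2^{k-1}$, then
\[
f_k(n,t)=\Omega\big((\log n)^{2/3}\big)\qquad\text{and}\qquad f_k(n,t)=o(\log n).
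\]
In particular, $f_k(n,t)$ has none of the four orders of growth in \eqref{Known}.
\end{cor}

This range of $t$ is non-empty for all sufficiently large $k$, and for example when $k=30^3$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems}
\label{questions}

The behaviour of $f_k(n,t)$ below the threshold $2^{k-1}$ raises several questions.

\begin{itemize}
\item Is $f_k(n,2^{k-1})=O((\log n)^{1-\delta_k})$ for some $\delta_k>0$? Our proof is far from giving this, since Lemma~\ref{core} uses all colourings of the set of types, and is then iterated. By \eqref{LowerEqn}, a positive answer would imply that infinitely many orders of growth occur.

\item What is the least $k$ for which a growth rate outside \eqref{Known} occurs? It is at least $5$ by~\cite{JW23,GMT26}, and at most $30^3$ by Corollary~\ref{fifth}.

\item What is the largest $t$ for which $f_k(n,t)=O(\sqrt{\log n})$? It is at least $k$ and at most $\exp(O(k^{2/3}\log k))$. Is it bounded by a polynomial in $k$?
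\end{itemize}

\end{document}
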